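# Primary Vertex Reconstruction at the LHCb in One Pass: An Exponential Quantum Advantage in Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum algorithms for the LHCb vertex locator have been motivated by a possible exponential advantage, but constructing their Hamiltonian and reading out their solution have so far prevented one. We remove both steps for primary vertex reconstruction. For vertices on the beam line, a logarithmic-size register with a one-bit readout gives the whole vertex histogram, to a fixed fraction of the number of hits $n$, in $O(\log n)$ shots. For a fixed number of vertices in three dimensions, a single circuit reads each hit once and finds the vertices with $\mathrm{polylog}\,n$ qubits and $n\,\mathrm{polylog}\,n$ gates. Neither algorithm uses quantum random access memory. We then prove that every classical algorithm that reads each hit once needs $\Omega(n^{1/30})$ bits of memory for the three-dimensional task on worst-case events. The resulting exponential advantage in memory is unconditional and includes data loading and readout.

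## 1 Introduction

At the High-Luminosity LHC, one bunch crossing will contain many proton collisions. Their positions, the primary vertices (PVs), must be inferred in real time from the hits that charged particles leave in the detector. The LHCb Vertex Locator (VELO) is a convenient setting for studying this problem because its tracks are straight.

Quantum search [4] and annealing [5] have been applied to tracking and vertexing. Nicotra et al. [2] expressed tracking as a linear system over $N$ candidate segments. Chiotopoulos et al. [1] reduced its solution to a 1-Bit HHL circuit and proposed reading out only the PVs. Their subsequent 1-Bit Quantum Filter [3] has $O(\sqrt N\log N)$ gates per shot and sampling complexity $O(N\log N)$. All three linear-system methods need a classically constructed Hamiltonian, and [3] lists its construction and the readout as open challenges.

We address both challenges for PVs by working directly on the hits. For a fixed number of layers and vertices and a fixed accuracy, the number of shots falls to $O(\log N)$ at the gate count of [3] (Theorem 1). With polylogarithmically many qubits, one shot suffices (Theorem 2). Any classical one-pass algorithm needs exponentially more memory than this circuit (Theorem 3).

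Exponential memory advantages are known for other streaming problems [6–9]. We know of none for collider reconstruction. Our algorithms combine three existing tools: the streamed superposition of [7], the hidden-shift measurement of Ettinger and Høyer [10], and gentle search [11]. The main technical contribution is the lower bound. Its hard instances resemble the shifted and masked strings of Gavinsky [12], but his problem is easy for one-way protocols, so his bound does not apply to streams. Classical streaming bounds for testing the congruence of two entire point sets appear in [13].

## 2 The LHCb Vertex Locator

We model the VELO as $L$ pixel layers at positions $z_1<\dots<z_L$, with the pixel pitch as the unit of length. A hit is a pair $(l,p)$ with $p\in\mathbb Z^2$ and $\|p\|_\infty\le D$. An event is a set of $n$ distinct hits, and $A_l$ denotes those in layer $l$. For fixed $L$ and comparably filled layers, $N=\Theta(n^2)$.

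The number $n$ is announced first, and the hits then arrive in an arbitrary order. A *one-pass* algorithm sees each hit once. Its memory includes every bit and qubit that it keeps. We count arbitrary one- and two-qubit gates, and $\tilde O$ hides polylogarithmic factors. We write $\mathbf e(x)=e^{2\pi ix}$, and $\lfloor x\rceil$ for rounding to the nearest integer.

## 3 Vertexing with a Doublet Histogram

Let $\mathcal V$ be a grid of $V$ candidate vertices $v=(u,z)$, with $u\in\mathbb R^2$ and $z<z_1$. We assume that $L,D,V$ are polynomial in $n$ and that coordinates have $O(\log n)$ bits. A straight track from $v$ through pixel $p$ of layer $l$ reaches the next layer at

$$\pi_{v,l}(p)=\lfloor u+\Lambda_l(p-u)\rceil,\qquad \Lambda_l=\frac{z_{l+1}-z}{z_l-z}>1. \tag{1}$$

This map is injective because $\Lambda_l>1$. To allow for resolution, fix a constant $w$ and a window $E=\{-w,\dots,w\}^2$ of size $W$. A doublet $(p,p')\in A_l\times A_{l+1}$ *points to* $v$ if $p'-\pi_{v,l}(p)\in E$. The vertex histogram is

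$$C(v)=\text{number of doublets that point to }v. \tag{2}$$

The histogram in [1] uses only the segments selected by the Hamiltonian. Ours uses all doublets, so false ones form a background.

**Vertex-finding task.** Given $0<\eta<\theta$, an integer $K$ and a distance $d$, list at most $K$ candidates that are pairwise more than $d$ apart and have $C(v)\ge(\theta-\eta)n$. If fewer than $K$ are listed, every candidate with $C(v)\ge\theta n$ must lie within $d$ of a listed one.

## 4 Quantum Vertex Reconstruction

### 4.1 Toy Model

We first check that this task recovers the PVs in a toy model like that of [1, 2]. There are $K$ vertices, more than $2d$ apart, each within distance 1 of a candidate. Each emits $N_p/K$ straight tracks that cross all $L\ge2$ layers. The slopes are independent, with bounded support and bounded density. The distances between layers, and from vertices and candidates to layers, are $\Theta(D)$, and all transverse coordinates are $O(D)$.

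**Proposition 1.** *Fix $K$, $L$ and a large enough $w$. Set $\theta=1/(3K)$ and $\eta=\theta/2$. If $N_p/D^2$ and $1/d$ are small enough constants, then with probability $1-o(1)$ as $N_p\to\infty$, every solution of the task has exactly one candidate within $d/2$ of each vertex.*

*Proof.* Changing one track changes $n$ and each $C(v)$ by $O(1)$. By the bounded-differences inequality and a union bound, they all lie within $o(N_p)$ of their means. The expected fraction of tracks that share a pixel is $O(N_p/D^2)$, so $LN_p/2\le n\le LN_p$.

All doublets of tracks from a vertex point to its nearest candidate. Up to shared pixels there are $(L-1)N_p/K$ of them, so that candidate has $C\ge\theta n$.

Now let $v$ be farther than $d/2$ from all vertices. A doublet made from two different tracks points to $v$ with probability $O(D^{-2})$. A doublet from one track does so only if the track passes within $O(1)$ of $v$. This requires a longitudinal distance $\Omega(d)$ between $v$ and the track's vertex, and then has probability $O(d^{-2})$. Hence $\mathbb E\,C(v)=O(N_p^2/D^2+N_p/d^2)$, and $C(v)<(\theta-\eta)n$.

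Every listed candidate is therefore within $d/2$ of a vertex, and no two share a vertex. If a vertex were missed, the list would have fewer than $K$ entries and none within $d$ of that vertex's nearest candidate. The task forbids this. ∎

### 4.2 Vertexing with a One-Bit Readout

Both algorithms use the state

$$|\psi\rangle=n^{-1/2}\sum_{h\in\text{event}}|h\rangle .$$

To prepare it, start in an extra basis state $|\bot\rangle$. When the $i$-th hit $h_i$ arrives, rotate in the plane of $|\bot\rangle$ and $|h_i\rangle$ by the angle $\arcsin\,(n-i+1)^{-1/2}$. By induction, the state becomes

$$\sqrt{1-i/n}\,|\bot\rangle+n^{-1/2}\sum_{j\le i}|h_j\rangle .$$

Each rotation takes $O(\log n)$ gates and $O(1)$ ancillas [14], after which the hit can be discarded. Any number of copies can be prepared in the same pass.

Suppose first, as in [1], that the vertices lie on the beam line $u=0$. Label each hit by a cell $p\in\mathbb Z_P^2$ in log-radius and azimuth, where $P=\mathrm{poly}(n)$ is a power of two. We assume that hits occupy distinct cells and leave enough empty radial cells to prevent wrap-around. A candidate $z$ multiplies the radius by $\Lambda_l$ and preserves the azimuth. We therefore replace (1) by a translation $p\mapsto p+s_l(z)$, and define $C(z)$ by (2) as before.

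One shot consists of four steps:

1. **State preparation.** Prepare $|\psi\rangle$.
2. **Fourier transform.** Apply the quantum Fourier transform to $p$ and measure the frequency $k$.
3. **Layer pairing.** Choose a parity at random. Group the layers into pairs $(l,l+1)$ with $l$ of that parity, and measure which pair is occupied.
4. **One-bit measurement.** Choose $\zeta\in\{1,i\}$ at random. Measure in the basis $(|l\rangle\pm\zeta|l+1\rangle)/\sqrt2$, obtaining $x=\pm1$.

**Theorem 1.** *For every such event, $M=\lceil 8W^2\eta^{-2}\ln(2V/\delta)\rceil$ shots determine $C(z)$ to within $\eta n$ for all $z$ simultaneously, with probability at least $1-\delta$. Each shot uses $\log_2(LP^2)+O(1)$ qubits and $O(n\log n)$ gates. The classical post-processing takes $\tilde O(MV)$ operations.*

*Proof.* After the Fourier transform, the amplitudes are
$$\psi_l(k)=\frac1{P\sqrt n}\sum_{p\in A_l}\mathbf e(k\cdot p/P).$$
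Orthogonality of characters gives

$$\frac{C(z)}n=\sum_{l,k}\psi_l(k)\overline{\psi_{l+1}(k)}\sum_{g\in E}\mathbf e\big(k\cdot(s_l(z)+g)/P\big). \tag{3}$$

Given $\zeta$ and the parity of $l$, the probabilities of the outcomes $(k,l,+1)$ and $(k,l,-1)$ differ by $2\,\mathrm{Re}(\zeta\psi_l\overline{\psi_{l+1}})$. Multiplying by $\bar\zeta$ and averaging over $\zeta$ leaves $\psi_l\overline{\psi_{l+1}}$, since $\mathbb E\,\zeta^2=0$. Define

$$Z(z)=2x\,\mathrm{Re}\Big[\bar\zeta\sum_{g\in E}\mathbf e\big(k\cdot(s_l(z)+g)/P\big)\Big],$$

with $Z=0$ if step 3 finds an unpaired layer. The factor 2 compensates for the choice of parity, so (3) gives $\mathbb E\,Z(z)=C(z)/n$. Since $|Z|\le2W$, Hoeffding's inequality and a union bound complete the proof. ∎

### 4.3 Optimizing the Readout

Off the beam line, the maps (1) combine dilations and translations, which do not commute. We now measure several copies of $|\psi\rangle$ jointly.

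**Theorem 2.** *Let $B=K\eta^{-2}\log^4V\,\log(K\log V/\delta)$. For every event and every order of its hits, a one-pass quantum algorithm solves the vertex-finding task with probability at least $1-\delta$. It uses $O(B\log n)+\mathrm{polylog}\,n$ qubits and bits, and $\tilde O\big(B(n+K\sqrt V)\big)$ gates.*

*Proof.* All copies of $|\psi\rangle$ are prepared during the pass. We construct an observable for $C(v)$, then a threshold test, then the search. The last two follow [11], and we include their proofs for completeness.

*The observable.* For a candidate $v$ and $g\in E$, let $f(l,p)=(l+1,\pi_{v,l}(p)+g)$ whenever this lies in the detector. Add two qubits and define an involution as follows:

- It exchanges $|0,0,h\rangle$ with $|1,0,f(h)\rangle$.
- It exchanges every remaining $|b,0,h\rangle$ with $|b,1,h\rangle$.
- It fixes all other basis states.

Both $f$ and its inverse are elementary arithmetic, so this takes $\mathrm{polylog}\,n$ gates, even with $v$ and $g$ in superposition. Its expectation in $|+\rangle|0\rangle|\psi\rangle$ is the fraction of hits $h$ for which $f(h)$ is also a hit. With $g$ in uniform superposition, we obtain a $\pm1$-valued observable with mean $C(v)/(Wn)$.

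*The test.* Given $\mathcal S\subseteq\mathcal V$, we distinguish $\max_{\mathcal S}C\ge\theta n$ from $\max_{\mathcal S}C\le(\theta-\Delta)n$. Use an index register of dimension $V'$, with $2V\le V'<4V$. Let $|\Psi\rangle$ consist of $M$ copies with their ancillas.

For $v\in\mathcal S$, let $P_v$ project onto the event that the $M$ observables have average at least $(\theta-\Delta/2)/W$. Set $P_v=0$ for all other indices. By Hoeffding's inequality, $M=O(\Delta^{-2}\log V)$ makes the error of each $P_v$ outside the gap at most $\epsilon_0=1/(500V')$.

Put the index in uniform superposition, and choose $j$ uniformly from $\{0,\dots,J-1\}$, where $J=\lceil2\sqrt{V'}\rceil$. Apply $j$ Grover iterations with marking projector $\sum_v|v\rangle\langle v|\otimes P_v$, reflecting about the uniform state of the index register only. Finally measure the marking projector.

Let $Q=V'^{-1}\sum_vP_v$, so that $Q\le1/2$. Orthogonal eigenvectors of $Q$ generate orthogonal invariant planes. An eigenvector with eigenvalue $\sin^2\alpha$ is accepted with probability $\sin^2((2j+1)\alpha)$. In the low case, the acceptance probability is thus at most
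$$4J^2\langle\Psi|Q|\Psi\rangle\le36V'\epsilon_0<1/12 .$$

In the high case, take $v\in\mathcal S$ with $C(v)\ge\theta n$. Let $\phi$ be the component of $\Psi$ on eigenvalues below $1/(4V')$. Then $\|P_v\phi\|^2\le V'\langle\phi|Q|\phi\rangle\le\|\phi\|^2/4$, and so
$$\|\phi\|^2=\langle\Psi|\phi\rangle\le\|P_v\phi\|+\sqrt{\epsilon_0}\,\|\phi\|\le\big(\tfrac12+\sqrt{\epsilon_0}\big)\|\phi\| .$$
At least $2/3$ of the weight therefore lies on larger eigenvalues, where $J\sin2\alpha\ge1$. There the average over $j$ of the acceptance probability is [15]
$$\frac12-\frac{\sin4J\alpha}{4J\sin2\alpha}\ge\frac14 .$$
The test accepts with probability at least $1/6$. Repeating it $O(\log(K\log V/\delta))$ times on fresh copies makes all tests below correct with probability $1-\delta$.

*The search.* Let $\ell=\lceil\log_2V\rceil$ and $\Delta=\eta/(\ell+1)$. Let $\mathcal S$ contain the candidates farther than $d$ from those already listed. Test $\mathcal S$ at threshold $\theta$, and stop if the test rejects.

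Otherwise, bisect $\mathcal S$ on successive index bits. At step $i=1,\dots,\ell$, test one half at threshold $\theta-i\Delta$. Keep that half if the test accepts, and the other half if it rejects. By induction, the retained set contains a candidate with $C\ge(\theta-(i+1)\Delta)n$. List the last remaining candidate and repeat, at most $K$ times.

There are at most $K(\ell+1)$ tests, which use $O(B)$ copies in total. Loading a copy costs $\tilde O(n)$ gates. Each Grover iteration costs $\tilde O(M+K)$ gates, including the membership check for $\mathcal S$. The stated bounds follow. ∎

### 4.4 Implications of Optimization

Table 1 compares the algorithms. The earlier ones also return track segments, whereas ours return only vertex information.

| Algorithm | Hamiltonian needed | Qubits | Gates per shot | Shots |
|---|---|---|---|---|
| 1-Bit HHL [1] | yes | $\log_2N+3$ | no bound stated | $O(\sqrt N\log N)$ |
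| 1-Bit Filter [3] | yes | $O(\log N)$ | $O(\sqrt N\log N)$ | $O(N\log N)$ |
| Theorem 1 | no | $O(\log N)$ | $O(\sqrt N\log N)$ | $O(\log N)$ |
| Theorem 2 | no | $\mathrm{polylog}\,N$ | $\tilde O(\sqrt N)$ | 1 |

*Table 1: Costs for fixed $L,K,\eta,\delta$ and $V=O(n^2)$. The first two rows are as reported in [1, 3].*

In this regime, Theorem 2 reduces the total gate count from the $\tilde O(N^{3/2})$ implied by [3] to $\tilde O(\sqrt N)$. This is within logarithmic factors of the cost of reading the hits.

## 5 Classical Processing

We now show that no classical algorithm can match the memory of Theorem 2.

**Theorem 3.** *Fix $w\ge4$ and $\beta>0$. For infinitely many $n$ there are a two-layer detector and a grid of $V=O(n^{5/3})$ candidates with the following property. Any randomized classical one-pass algorithm that distinguishes $\max C\ge n/40$ from $\max C\le\beta n$ with probability at least $2/3$ uses $\Omega(n^{1/30})$ bits. This holds even with unlimited computing time and free random bits.*

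For $\beta=1/100$, Theorem 2 with $K=1$, $\theta=1/40$ and $\eta=1/80$ solves the same problem with $\mathrm{polylog}\,n$ memory and $\tilde O(n)$ gates.

Splitting the stream between the two layers cannot prove Theorem 3, because a party holding all of layer 2 needs only a small sample of layer 1. We instead cut layer 2 into many random blocks. We use Fourier analysis and a hybrid argument in the tradition of [6, 16]. The hybrid replaces the *earliest* blocks by noise, which keeps the memory before the current block independent of the vertex.

### 5.1 Hard Events

Fix an odd constant $r\ge\max\{5,(2w+1)/\beta\}$. For a large integer $q$, set

$$\varepsilon=\frac1{4rq},\quad\lambda=1+\varepsilon,\quad\tau=\frac{4r}{\varepsilon^2},\quad m=\frac{2\tau}r,\quad x_0=\frac{2rm}\varepsilon .$$

Then $\lambda^{2q}\le1+1/r$. A symbol $x\in\mathbb Z_r=\{0,\dots,r-1\}$ at index $j$ is encoded by the comb

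$$\Gamma_j(x)=\{\lambda^j(x_0+x+ry):\ y=0,\dots,m-1\}.$$

Different triples $(j,x,y)$ give points at least one pixel apart.

All hits lie in the pixel row through the beam line. Layer 1 contains the rounded combs $\Gamma_j(X_j)$ for $0\le j<q$. Layer 2 contains the rounded combs $2\Gamma_i(Y_i)$ for $0\le i<2q$. Thus $n=3qm=\Theta(q^3)$.

Take $z_1=0$ and $z_2=D=3x_0$. The candidates form a grid of spacing $1/8$ on the rectangle $u\in[-2\tau,0]\times\{0\}$, $z\in[-D,-2D/3]$. Hence $V=O(q^5)$, and every candidate is within $O(D/q)$ of the beam line.

The string $X$ is uniform. In a **background event**, $Y$ is uniform and independent of $X$.

In a **signal event**, choose $a\in\{0,\dots,q-1\}$ and $t\in[0,\tau]$ uniformly. Choose a set $G$ that contains each index $j<q$ independently with probability $1/2$. For $j\in G$, set

$$Y_{j+a}=X_j+U_j \pmod r,\qquad \Pr[U_j=x]=F(x-t\lambda^{-j}),$$

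with independent $U_j$. All other $Y_i$ are independent and uniform. Here $F$ is the Fejér kernel,

$$F(x)=\frac1r\sum_{|c|<H}\Big(1-\frac{|c|}H\Big)\mathbf e(cx/r)=\frac1{rH}\frac{\sin^2(\pi Hx/r)}{\sin^2(\pi x/r)},\qquad H=\frac{r+1}2 .$$

It is nonnegative, and its values on any translate of $\mathbb Z_r$ sum to one. For $|x|\le1/2$ it satisfies $F(x)\ge\frac12\big(\frac{\sin(\pi/3)}{\pi/3}\big)^2>\frac13$. Also,

$$\mathbb E\,\mathbf e(cU_j/r)=(1-|c|/H)\,\mathbf e(ct\lambda^{-j}/r)\qquad(|c|<r/2). \tag{4}$$

**Lemma 1.** *With probability $1-o(1)$, a signal event has $\max C\ge n/40$ and a background event has $\max C\le\beta n$.*

*Proof.* For a signal event, put $\Lambda=2\lambda^a\in[2,5/2]$. The vertex with $z=-D/(\Lambda-1)$ and $u=(-\Lambda t/(\Lambda-1),0)$ lies in the candidate rectangle. It acts on the pixel row by $x\mapsto\Lambda(x+t)$, so

$$\lambda^j(x_0+X_j+ry)\ \longmapsto\ 2\lambda^{j+a}(x_0+X_j+ry+t\lambda^{-j}).$$

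Call $j$ good if $j\in G$ and $U_j\equiv\lfloor t\lambda^{-j}\rceil \pmod r$. Given $a$ and $t$, indices are independently good with probability at least $1/6$. With probability $1-o(1)$, at least $0.15q$ are good.

For a good $j$ and each $y<m/2$, the image lies within $5/4$ of a point of $2\Gamma_{j+a}(Y_{j+a})$. Rounding the first hit adds an error of at most $5/4$. Rounding the second hit, rounding in (1), and moving to the nearest candidate each add at most $1/2$. The total is at most $4\le w$. That candidate therefore has $C\ge0.15q\cdot m/2=n/40$.

For a background event, fix $X$ and $v$. Each pixel of layer 2 is hit with probability at most $1/r$, so $\mathbb E\,C(v)\le(2w+1)qm/r\le\beta n/2$. The $2q$ combs of layer 2 contribute independently, each at most $(2w+1)m$. Hoeffding's inequality gives $\Pr[C(v)>\beta n]\le e^{-\Omega(q)}$, and a union bound over $v$ finishes the proof. ∎

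### 5.2 Fourier Weight of a Small Memory

Let the memory have $s\ge2$ bits, and put $\rho=1/(rs)$. We represent a vector $c$ over $\mathbb Z_r$ by entries in $(-r/2,r/2)$. Write $S(c)$ for its support, $|c|$ for the size of the support, and $\chi_c(X)=\mathbf e(c\cdot X/r)$.

The General Hypercontractivity Theorem [17, Ch. 10] implies that every real function $f$ on $\mathbb Z_r^k$ satisfies

$$\sum_c\rho^{|c|}|\hat f(c)|^2\le\|f\|_{1+1/s}^2 ,$$

with norms taken under the uniform measure. For a probability density, the right side is at most $\|f\|_\infty^{2/s}$.

**Lemma 2.** *Let $X$ be uniform on $\mathbb Z_r^k$, let $\mu$ be an $s$-bit function of $X$, and let $G$ be a fixed set of coordinates. Then*

$$\mathbb E\sum_{S(c)\cap G=\emptyset}\rho^{|c|}\,\big|\mathbb E[\chi_c(X)\mid\mu,X_G]\big|^2\le4 .$$

*Proof.* Fix $X_G$. The density $f$ of the other coordinates given $\mu$ has $\|f\|_\infty=1/\Pr[\mu\mid X_G]$, whose expectation is at most $2^s$. Hypercontractivity and concavity of $x^{2/s}$ give the bound $(2^s)^{2/s}=4$. ∎

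From now on, fix the algorithm's random bits and let $\mu$ be its memory after layer 1. For the random set $G$ of Section 5.1, define

$$b_c(\mu)=\mathbb E\Big[\mathbf 1_{S(c)\subseteq G}\,\big|\mathbb E[\chi_c(X)\mid\mu,G,X_{G\setminus S(c)}]\big|^2\ \Big|\ \mu\Big].$$

The map $G\mapsto G\setminus S(c)$ is a probability-preserving bijection from sets containing $S(c)$ to sets disjoint from it. Lemma 2, averaged over $G$, thus gives

$$\mathbb E\sum_c\rho^{|c|}\,b_c(\mu)\le4. \tag{5}$$

We also need a bound on the frequencies $\xi_c=r^{-1}\sum_ic_i\lambda^{-i}$.

**Lemma 3.** *If $c$ is supported in $\{0,\dots,2q-1\}$ and $1\le|c|\le2$, then $|\xi_c|\ge\varepsilon/(2r)$.*

*Proof.* Every $\lambda^{-i}$ is at least $1/2$, which settles $|c|=1$. For support $i<i'$,
$$r\xi_c=\lambda^{-i'}\big[c_i+c_{i'}+c_i(\lambda^{i'-i}-1)\big],\qquad\varepsilon\le\lambda^{i'-i}-1\le1/r .$$
The bracket has modulus at least $\varepsilon$ if $c_i+c_{i'}=0$, and at least $1/2$ otherwise. ∎

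### 5.3 Proof of Theorem 3

Assign each index of $Y$ independently and uniformly to one of $T=100(rs)^3$ blocks. The stream presents layer 1 first and then the combs of layer 2, block by block.

Let $\mathcal H_k$ be the signal distribution with the symbols of the first $k$ blocks replaced by fresh uniform symbols. Then $\mathcal H_0$ is signal and $\mathcal H_T$ is background. We compare $\mathcal H_{k-1}$ with $\mathcal H_k$.

**Conditioning.** Let $J$ be the $k$-th block, and let $\omega$ and $\omega'$ be the memory before and after it. In both hybrids, $\omega$ depends only on $\mu$, the partition and fresh noise. Let $\mathcal F$ consist of

$$\mu,\ \text{the partition},\ \omega,\ a,\ t,\ G,\ X_{G\setminus(J-a)} .$$

It has the same law in both hybrids. Given $\mathcal F$ and $\omega'$, the remaining computation also has the same law in both. The distance between the outputs is therefore at most $\mathbb E\,\Delta_k$, where $\Delta_k$ is the total variation distance between the two laws of $\omega'$ given $\mathcal F$.

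In $\mathcal H_k$, the block $Y_J$ is uniform. In $\mathcal H_{k-1}$, it has some density $\Phi$ given $\mathcal F$. For $c\ne0$, put
$$\alpha_c=\mathbf 1_{S(c)\subseteq G\cap(J-a)}\;\mathbb E[\chi_c(X)\mid\mathcal F].$$
This does not depend on $t$ or $\omega$. Let $c^a$ be $c$ with its indices shifted by $a$. By (4), whenever $S(c)+a\subseteq J$,

$$\mathbb E[\chi_{c^a}(Y)\mid\mathcal F]=\alpha_c\,\kappa_c\,\mathbf e(t\xi_c),\qquad0\le\kappa_c\le1 .$$

All other nonconstant Fourier coefficients of $\Phi$ vanish. When $\alpha_c\neq0$, we have $G\setminus(J-a)\subseteq G\setminus S(c)$. Conditional Jensen therefore gives

$$\mathbb E\big[\,|\alpha_c|^2\ \big|\ \mu,\text{partition},\omega,a\big]\le\mathbf 1_{S(c)+a\subseteq J}\;b_c(\mu). \tag{6}$$

Now draw $\omega'$ from its law under uniform $Y_J$. For $c'$ supported in $J$, let $\gamma_{c'}=\mathbb E[\chi_{c'}(Y_J)\mid\omega']$ under that same law. These coefficients are independent of $a,t,G,X$ given $\mu$, the partition and $\omega$. Let $\Phi_{\ge3}$ be the part of $\Phi$ with supports of size at least three. Then

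$$2\Delta_k=\mathbb E_{\omega'}\big|\mathbb E_{\rm unif}[\Phi-1\mid\omega']\big|\le\mathbb E_{\omega'}|Z|+\|\Phi_{\ge3}\|_2, \tag{7}$$

where
$$Z=\sum_{1\le|c|\le2}\alpha_c\kappa_c\,\mathbf e(t\xi_c)\,\overline{\gamma_{c^a}} .$$

**Large supports.** The shifted support of $c$ lies in $J$ with probability $T^{-|c|}$, independently of $\mu$. Parseval's identity, (6) and (5) give

$$\mathbb E\|\Phi_{\ge3}\|_2^2\le\mathbb E\sum_{|c|\ge3}T^{-|c|}b_c\le4(rs/T)^3. \tag{8}$$

**Small supports.** We first average over $t$, using the standard large-sieve majorant. With $\mathrm{sinc}\,x=\sin(\pi x)/(\pi x)$, the density of $t$ is at most $\frac{\pi^2}{4\tau}\mathrm{sinc}^2(t/\tau-1/2)$. The Fourier transform of this function has modulus $\frac{\pi^2}4(1-\tau|\xi|)_+$. Hence

$$\mathbb E_t|Z|^2\le\frac{\pi^2}4\sum_{|\xi_c-\xi_{\tilde c}|<1/\tau}|\alpha_c\gamma_{c^a}|\,|\alpha_{\tilde c}\gamma_{\tilde c^a}|\le\frac{\pi^2}4\sum_{|\xi_c-\lambda^a\xi_{c'}|<1/\tau}|\alpha_c|^2|\gamma_{c'}|^2 .$$

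All supports here have size one or two. The second inequality bounds each term by $\frac12(|\alpha_c\gamma_{\tilde c^a}|^2+|\alpha_{\tilde c}\gamma_{c^a}|^2)$. It then substitutes $c'=\tilde c^a$, for which $\xi_{\tilde c}=\lambda^a\xi_{c'}$.

By (6), averaging over $G$ and $X$ replaces $|\alpha_c|^2$ by at most $b_c(\mu)$. Now only the summation condition depends on $a$. By Lemma 3, the numbers $\lambda^a\xi_{c'}$ for different $a$ are at least $\varepsilon^2/(2r)=2/\tau$ apart. Each pair $(c,c')$ thus satisfies the condition for at most one of the $q$ values of $a$.

For each fixed $\mu$, partition and $\omega$, Lemma 2 with no revealed coordinates gives $\mathbb E_{\omega'}\sum_{|c'|\le2}|\gamma_{c'}|^2\le4(rs)^2$. Equation (5) gives $\mathbb E\sum_{|c|\le2}b_c\le4(rs)^2$. Therefore

$$\mathbb E|Z|^2\le\frac{4\pi^2(rs)^4}{q}. \tag{9}$$

**Summing over blocks.** By (7), (8) and (9), the acceptance probabilities on signal and background differ by at most

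$$T\left(\frac{\pi(rs)^2}{\sqrt q}+\Big(\frac{rs}T\Big)^{3/2}\right)=\frac{100\pi(rs)^5}{\sqrt q}+\frac1{10}.$$

This holds for every value of the random bits, and hence for the randomized algorithm. By Lemma 1, a correct algorithm has a difference of at least $1/3-o(1)$. It follows that $s=\Omega(q^{1/10})=\Omega(n^{1/30})$. ∎

## 6 Conclusion and Future Research

Primary vertices can be reconstructed from raw hits without a tracking Hamiltonian and without reading out any segments. For a fixed number of vertices, one pass with polylogarithmic quantum memory suffices, while classical memory must grow polynomially.

The advantage is asymptotic and concerns memory. We claim no speedup over classical running time and no practical gain at present LHCb event sizes. We have not simulated the circuits. The lower bound uses constructed two-layer events whose vertex has an unknown transverse position. It does not cover toy-model events, vertices exactly on the beam line, or algorithms that read the hits more than once.

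Future work could extend the lower bound to several passes and to tracks crossing many layers. Its exponent is also unlikely to be optimal. Keeping each hit with probability $O(n^{-1/2})$ estimates any $C(v)$ to within $\eta n$ for fixed $\eta$, by Chebyshev's inequality, and medians of $O(\log V)$ repetitions handle all candidates. The classical worst-case memory therefore lies between $\Omega(n^{1/30})$ and $\tilde O(n^{1/2})$.
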